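# Percent-level limits on the right-handed bottom couplings of the $Wtb$ vertex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simultaneous limits are derived on the real and imaginary parts of the anomalous $Wtb$ couplings $V_R$ and $g_L$, allowing arbitrary cancellations between them. Their complete one-loop contributions to the bottom quark dipole moments and Higgs coupling are obtained in closed form. These are compared with the $B\to X_s\gamma$ rate, the inclusive charmless $b$ decay rate, Higgs signal strengths and the neutron electric dipole moment. If only the $Wtb$ operators are present at 1 TeV, the limits at 95% confidence level (CL) are $-0.036<\mathrm{Re}\,V_R<0.043$, $|\mathrm{Im}\,V_R|<0.012$, $-0.005<\mathrm{Re}\,g_L<0.011$ and $|\mathrm{Im}\,g_L|<0.0015$. The two inclusive $b$ decay rates are shown to bound both complex couplings by themselves, which closes the direction left open by $B\to X_s\gamma$.

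## I. Introduction

The top quark decays almost exclusively through the $Wtb$ vertex, so this vertex is a natural place to look for physics beyond the Standard Model (SM). With dimension-six operators it reads [1]

$$
\mathcal L=-\frac g{\sqrt2}\,\bar b\left[\gamma^\mu(V_LP_L+V_RP_R)+\frac{i\sigma^{\mu\nu}q_\nu}{M_W}(g_LP_L+g_RP_R)\right]t\,W^-_\mu+\text{h.c.}\tag{1}
$$

Birman *et al.* [2] set $V_L=1$ and fitted the other three complex couplings to helicity fractions and single top cross sections. They limited the components of $V_R$ to about $\pm0.35$ and those of $g_L$ to about $\pm0.18$. Later analyses added data and angular observables [3–5]. A CMS multilepton fit with real coefficients corresponds to $|V_R|\lesssim0.10$ and $|g_L|\lesssim0.065$ [6]. Progress on these two couplings is slow because their interference with the SM is suppressed by $m_b$.

In loops, the same couplings are enhanced by $m_t/m_b$ [7]. Grzadkowski and Misiak [8] obtained limits of order $10^{-3}$ from $B\to X_s\gamma$ for one coupling at a time, and noted that correlated values remain unbounded. A later fit to $B$ physics data probed three combinations of the four couplings [9]. Alioli *et al.* [10] included electric dipole moments (EDMs), $h\to b\bar b$ and top quark data, and found that cancellations still allow $V_R$ of order $0.1$. Further low-energy observables were studied in Ref. [11].

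In this paper the cancellation is constrained analytically. The use of Higgs and EDM data follows Ref. [10], here with complete one-loop expressions and Run 2 Higgs results. Two ingredients are added. The first is an inequality that extends the linearized $B\to X_s\gamma$ prediction to large complex contributions. The second is the $b\to sg$ rate, a known probe of chromomagnetic operators [12] that appears not to have been used for this vertex. The loop functions are special cases of general results [13, 14], and are derived directly below.

Loop constraints require a gauge-invariant completion of Eq. (1). With $V\equiv V_R^*$, $G\equiv g_L^*$ and $v=246$ GeV, it is taken to be

$$
\frac{2V}{v^2}(\tilde H^\dagger iD_\mu H)\,\bar t_R\gamma^\mu b_R+\frac{G}{\sqrt2v^2}\,\bar q\,\sigma^{\mu\nu}\left(\tau^IW^I_{\mu\nu}+\tan\theta_WB_{\mu\nu}\right)H\,b_R+\text{h.c.}\tag{2}
$$

The $B_{\mu\nu}$ term removes the tree-level photon dipole, and $g_R$ is completed in the same way. The lower component of the doublet $q$ is $b_L+\zeta(V_{ts}s_L+V_{td}d_L)$, with $0\le\zeta\le1$ and $V_{tb}\simeq1$. The customary choice $\zeta=0$ has no tree-level flavour-changing neutral currents [8]. For $\zeta=1$, the only charged current modified by Eq. (2) is $Wtb$.

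All other $\overline{\rm MS}$ coefficients are assumed to vanish at $\Lambda=1$ TeV, and $V_L=1$ as in Ref. [2].

## II. Experimental results

Errors are added in quadrature, and each input is imposed at 1.96 standard deviations or more. The symbols $\Delta C_{7,8}$ denote the new contributions to the $b\to s$ photon and gluon dipole coefficients at 160 GeV, normalized as in Ref. [8].

For $E_\gamma>1.6$ GeV, the measured radiative rate is $10^4\mathcal B(B\to X_s\gamma)=3.49\pm0.19$ [15]. The prediction, linearized in real $\Delta C_i$, is [16]

$$
10^4\mathcal B=(3.36\pm0.23)-8.22\,\Delta C_7-1.99\,\Delta C_8 .\tag{3}
$$

The ratio of the rate to its SM value therefore satisfies $R_\gamma<1.24$.

DELPHI measured the inclusive charmless branching ratio, after subtracting hidden charm, as [17]

$$
\mathcal B(b\to\text{no charm})=(0.7\pm2.1)\% .\tag{4}
$$

The SM predicts $\mathcal B(b\to sg)=(0.50\pm0.10)\%$ [18]. With this 20% relative theory error, Eq. (4) gives $\mathcal B(b\to sg)<5.3\%$, or $R_g<10.6$ relative to the SM. Interference with other charmless modes is treated in Sec. III. The independent CLEO limit of 6.8% at 90% CL [19] is consistent with this and is not used.

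The Higgs signal strengths in the $WW$, $ZZ$, $\gamma\gamma$ and $\tau\tau$ channels are $1.00\pm0.08$, $1.02\pm0.08$, $1.10\pm0.06$ and $0.91\pm0.09$ [15]. An additional common error of 4% is assigned for correlated production uncertainties and higher-loop effects of $g_R$. The average is then $\mu=1.028\pm0.055$. A bottom Yukawa coupling rescaled by $\kappa_b$ changes the total width, so that $1/\mu=1+0.58(|\kappa_b|^2-1)$. Its effect on production is negligible here. Hence

$$
0.891<|\kappa_b|<1.072 .\tag{5}
$$

The neutron EDM limits the bottom chromoelectric moment to [20]

$$
|\tilde d_b|<1.1\times10^{-21}\ \text{cm},\tag{6}
$$

assuming a Peccei–Quinn mechanism and no cancellation with other sources. This value rests on $|d_n|<2.9\times10^{-26}\,e$ cm, which the present measurement [21] establishes at more than 95% CL.

Finally, ATLAS limits the real and imaginary parts of $c_{tW}/\Lambda^2$ to $\pm0.34$ and $\pm0.29$ TeV$^{-2}$ [22]. This corresponds to $|g_R|<0.04$, and $g_R$ is allowed to vary within that range.

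## III. Dependence on the anomalous couplings

The calculation uses unitary gauge, $d=4-2\epsilon$ and massless external quarks. The renormalization scale is $\Lambda$, and masses inside integrals are in units of $M_W$. Define

$$
x=\frac{m_t^2}{M_W^2},\quad y=\frac{m_h^2}{M_W^2},\quad \rho=\frac{M_Z^2}{M_W^2},\quad \ell=\ln\frac{\Lambda^2}{M_W^2},\quad \ell_Z=\ell-\ln\rho,\quad \varphi=\frac{x\ln x}{x-1}.
$$

Let $\Delta=k^2-x$ and $E=k^2-1$. Brackets $\langle\cdots\rangle$ denote $(16\pi^2/i)\int d^dk/(2\pi)^d$, followed by $\overline{\rm MS}$ subtraction. In particular, $J\equiv\langle1/(\Delta E)\rangle=\ell+1-\varphi$.

The inputs are $m_t=163$ GeV and $m_b=2.73$ GeV (running masses at 160 GeV), $M_W=80.4$ GeV, $M_Z=91.2$ GeV, $m_h=125$ GeV and $\sin^2\theta_W=0.231$. They give $x=4.11$, $y=2.417$ and $\ell=5.04$.

### Dipole moments

Consider a loop with vertices $-g_1\bar s_L\gamma^\alpha t\,W^-_\alpha$ and $\eta\,\bar t\sigma^{\mu\nu}b_RD_\mu W^+_\nu$, where $g_1=gV_{ts}^*/\sqrt2$ and $\eta=gG/(\sqrt2M_W)$. In a constant background field, write $\Pi=iD$ and $[\Pi_\mu,\Pi_\nu]=-i\mathcal F_{\mu\nu}$. Between on-shell quarks, $\Pi^2$ may be replaced by $\frac12\sigma\mathcal F\equiv\frac12\sigma^{\mu\nu}\mathcal F_{\mu\nu}$.

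The term of order $\Pi^0$ is removed by diagonalizing the mass matrix. The term of order $\Pi^2$ is linear in the charges of the two internal lines:

$$
\mathcal L_{\rm eff}=\frac{g_1\eta}{16\pi^2}\,\bar s_L\left(A_f\,\sigma\mathcal F_t+A_W\,\sigma\mathcal F_{W^-}\right)b_R .\tag{7}
$$

When the field acts on the quark, $A_f\,\sigma\mathcal F=\langle\gamma_\nu S_2(\not k\gamma^\nu-k^\nu)/E\rangle$. The chirality-preserving part of the propagator at this order is

$$
S_2=\not k\left[\frac{4(k\cdot\Pi)^2}{\Delta^3}-\frac{\Pi^2}{\Delta^2}\right]-\frac{\{\not\Pi,k\cdot\Pi\}}{\Delta^2}+\frac{\{\not k,\sigma\mathcal F\}}{4\Delta^2}.
$$

Contracting and averaging over the direction of $k$ gives, term by term,

$$
A_f=\left\langle\frac1E\left[\frac{2(d-1)k^4}{d\Delta^3}+\frac{k^2}{\Delta^2}\left(-\frac{d-1}2-\frac{d-1}d+\frac{(d-5)(d-2)}{2d}\right)\right]\right\rangle .\tag{8}
$$

When the field acts on the $W$ boson, its propagator is $-i\mathcal G$. With $P=k+\Pi$,

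$$
\mathcal G_{\alpha\nu}=\frac{g_{\alpha\nu}}{P^2-1}+\frac{2i\mathcal F_{\alpha\nu}}{E^2}-P_\alpha\frac1{P^2-1}P_\nu .
$$

Equation (2) also contains the contact vertex $ig_1\eta\,\bar s_L\sigma^{\mu\nu}b_RW^-_\mu W^+_\nu$ for $\zeta=1$. Including it,

$$
A_W\,\sigma\mathcal F=-i\langle\gamma^\alpha\not k\,\sigma^{\mu\nu}\mathcal G_{\alpha\nu}P_\mu/\Delta\rangle+i\langle\sigma^{\mu\nu}\mathcal G_{\mu\nu}\rangle ,
$$

which reduces to

$$
A_W=\left\langle\frac1\Delta\left[\frac{2(d-1)k^4}{dE^3}+\frac{k^2}{E^2}\left(-\frac{d-1}2-\frac2d+\frac{2(d-1)}d\right)-\frac{k^2}{2E}\right]-\frac2{E^2}+\frac1{2E}\right\rangle .\tag{9}
$$

These integrals are mass derivatives of $J$ and of $\langle1/E\rangle=\ell+1$. The results are

$$
\begin{aligned}
A_f&=-\ell-\tfrac12+\varphi-\tfrac12x\varphi'-\tfrac34x^2\varphi'',\\
A_W&=-\ell-\tfrac12-\tfrac12\varphi+x\varphi'-\tfrac34x^2\varphi''-\tfrac x2(\ell+1-\ln x).
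\end{aligned}\tag{10}
$$

The $Z$ dipole in Eq. (2) has coefficient $-\eta/(\sqrt2\cos\theta_W)$, and the $Z$ can end on either quark leg. It contributes $-z(\ell_Z+\frac12)$ times the field of the down-type quark, with $z=\frac12-\frac16\tan^2\theta_W=0.450$. Photon–$Z$ mixing vanishes on shell.

For $\zeta=0$, CKM unitarity removes the $x=0$ part of Eq. (10), and the $Z$ does not change flavour. For general $\zeta$, inserting the charges gives

$$
\begin{aligned}
\Delta C_7&=\frac{m_t}{m_b}f_7^VV+\frac{M_W}{m_b}\left(f_7^G+\tfrac13\zeta U\right)G,\\
\Delta C_8&=\frac{m_t}{m_b}f_8^VV+\frac{M_W}{m_b}\left(f_8^G-\zeta U\right)G,
\end{aligned}\tag{11}
$$

where $U=\ell+\frac12+z(\ell_Z+\frac12)=7.92$. The differences $f_8^G=A_f(x)-A_f(0)$ and $f_7^G=\frac23f_8^G-A_W(x)+A_W(0)$ are

$$
\begin{aligned}
f_7^G&=\frac{x\ell}2+\frac{-3x^4+16x^3-12x^2+2x}{6(x-1)^3}\ln x+\frac{6x^3-31x^2+19x}{12(x-1)^2}=10.58,\\
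f_8^G&=\frac{2x^3-6x^2+x}{2(x-1)^3}\ln x+\frac{x^2+5x}{4(x-1)^2}=1.945 .
\end{aligned}
$$

Both agree exactly with the Feynman-gauge results of Ref. [8]. The logarithm in $U$ reproduces the known mixing $16\pi^2\,dC_{dG}/d\ln\mu=g_s(6gC_{dW}-\frac23g'C_{dB})$ [23].

The vector functions are taken from Refs. [7, 8]:

$$
\begin{aligned}
f_7^V&=\frac{2x-3x^2}{2(x-1)^3}\ln x+\frac{-5x^2+31x-20}{12(x-1)^2}=-0.800,\\
f_8^V&=\frac{3x\ln x}{2(x-1)^3}-\frac{x^2+x+4}{4(x-1)^2}=-0.357 .
\end{aligned}
$$

The flavour-diagonal moment has no unitarity subtraction. For every $\zeta$, it is therefore given by the $\zeta=1$ form of Eq. (11). Evolution to the bottom scale supplies a factor $(0.109/0.215)^{14/23}=0.66$. With $m_b\simeq4.1$ GeV at that scale,

$$
|\tilde d_b|=2\,\frac{4G_F}{\sqrt2}\frac{m_b}{16\pi^2}\,0.66\,|\mathrm{Im}\,\Delta C_8|_{\zeta=1}=2.2\times10^{-20}\,\text{cm}\times|\mathrm{Im}\,\Delta C_8|_{\zeta=1}.\tag{12}
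$$

### Higgs coupling

Consider $b_R(p_2)\to b_L(p_1)h$, with $2p_1\cdot p_2=-y$. The dipole vertex is proportional to $1+h/v$, so Higgs emission from it cancels against the renormalization of $m_b$. The vector vertex is proportional to $(1+h/v)^2$ and leaves one self-energy term,

$$
\langle(d-k^2)/(\Delta E)\rangle=3J-2-x(\ell+1-\ln x).
$$

Write $N_{\alpha\nu}(q)=g_{\alpha\nu}-q_\alpha q_\nu$. For emission from the top quark, set $q_i=k+p_i$ and $\Delta_i=q_i^2-x$. Under the integral and between the spinors, the dipole and vector numerators over $\Delta_1\Delta_2E$ reduce to

$$
\begin{aligned}
x\,\gamma_\nu(\not q_1+\not q_2)(\not k\gamma^\nu-k^\nu)&\to x\left[(2d-5)k^2+3x+\tfrac32(\Delta_1+\Delta_2)\right],\\
\gamma^\alpha(\not q_1\not q_2+x)\gamma^\nu N_{\alpha\nu}(k)&\to2(\Delta_1+\Delta_2)+8x-2y+(d-4-x)k^2-q_1^2q_2^2 .
\end{aligned}
$$

For emission from the $W$, set $q_i=k-p_i$ and $E_i=q_i^2-1$. The numerators over $\Delta E_1E_2$ reduce to

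$$
\begin{aligned}
2\gamma^\alpha\not k(\not q_2\gamma^\nu-q_2^\nu)N_{\alpha\nu}(q_1)&\to2k^4+(2d-6+y)k^2+2+(1-k^2)(E_1+E_2),\\
2\gamma^\alpha\gamma^\nu N_{\alpha\beta}(q_1)N^\beta{}_\nu(q_2)&\to2d-4+(2-y)k^2+(k^2-2)(E_1+E_2).
\end{aligned}
$$

The $Z$ loop follows from the dipole $W$ loop with a massless internal quark, multiplied by $z$.

The remaining scalar integrals are

$$
\begin{aligned}
I_i&=\ell-\int_0^1 da\,\ln[m_i^2-a(1-a)y],\\
T_i&=-\int_0^1\!\!\int_0^1\frac{u\,du\,da}{um_i^2+(1-u)m_0^2-u^2a(1-a)y},
\end{aligned}
$$

with $(m_i^2,m_0^2)=(x,1),(1,x),(\rho,0)$ for $i=t,W,Z$. In that order, $I_i-\ell=-1.309,\ 0.559,\ 0.143$ and $T_i=-0.185,\ -0.352,\ -0.944$. The latter values follow from the convergent expansion in $y$.

Cancelling numerators against propagators gives

$$
\kappa_b=1-\frac{g^2}{32\pi^2m_b}\left(M_WK_G\,G+m_tK_V\,V\right),\tag{13}
$$

where $K_G$ is the sum of the dipole integrals and $K_V$ is minus the sum of the vector integrals:

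$$
\begin{aligned}
K_G={}&3xI_t+(4+2x)I_W+(x+2)J-4(x+1)+3x(1+x)T_t\\
&+(2x^2+2x+2+xy)T_W+z\rho\,(4I_Z+2\ell_Z-2+2\rho T_Z),\\
K_V={}&xI_t-(2-y)I_W-3J+3-\ell+x(\ell+1-\ln x)\\
&-(7x-2y-x^2)T_t-(4+2x-xy)T_W .
\end{aligned}
$$

At $y=0$ these agree with the low-energy theorem $m_b(\kappa_b-1)=(v\,\partial_v-1)\,\delta m_b$. Numerically, $K_G=34.1\ell-68.3$ and $K_V=4.64\ell+0.87$, so that

$$
\kappa_b=1-1.96\,V-4.13\,G .\tag{14}
$$

### Inclusive rates

Equation (3) does not apply directly to large or complex $\Delta C_i$, but it implies a bound that does. An inclusive rate is the squared norm of a state $\psi_0+\sum_i\Delta C_i\psi_i$, where $\psi_0$ is the SM amplitude. Write

$$
(\psi_0,\psi_i)/\|\psi_0\|^2=-(k_i+ik_i'),
$$

with $k_i$ and $k_i'$ real. Equation (3) fixes $k_7=1.223$ and $k_8=0.296$, while the $k_i'$ come from strong phases.

By the Cauchy–Schwarz inequality, the normalized rate is at least $|1-\sum_i(k_i+ik_i')\Delta C_i|^2$. Neglecting $V_{ub}$, the conjugate decay follows from $\Delta C_i\to\Delta C_i^*$. Averaging the two bounds yields

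$$
R_\gamma\ \ge\ \Big|1-\sum_ik_i\Delta C_i\Big|^2+\Big|\sum_ik_i'\Delta C_i\Big|^2\ \ge\ \Big|1-\sum_ik_i\Delta C_i\Big|^2 .\tag{15}
$$

No quadratic coefficient or strong phase is needed.

The gluonic width is $\alpha_sm_b^5|G_FV_{ts}^*V_{tb}|^2|\bar D|^2/(24\pi^4)$ [18]. Normalizing to the measured semileptonic rate gives $\mathcal B(b\to sg)=0.114|\bar D|^2$. The SM rate corresponds to $\bar D=-0.21$, and the new contribution to $\bar D$ is $0.66\,\Delta C_8$. Within the assigned 20% error,

$$
R_g=|1-3.15\,\Delta C_8|^2 .\tag{16}
$$

The gluon dipole also interferes with the four-quark penguin operators in $b\to sq\bar q$. This contribution follows from the term $12(1-\hat s)^2C_7C_9$ of the $b\to s\ell^+\ell^-$ spectrum, with colour factor $2/3$ and three light flavours. Up to identical-quark terms, its magnitude is at most

$$
0.114\,|(C_4+C_6)\,C_8|\simeq0.7\%\times|C_8| ,
$$

with coefficients at the bottom scale. The other SM charmless modes add more than 1% [24], which outweighs this term for $|C_8|<1.4$. Larger $|C_8|$ gives a charmless rate above 19%. It is therefore conservative to assign all of Eq. (4) to $b\to sg$.

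## IV. Limits on anomalous couplings

The coupling $g_R$ has no chiral enhancement. In the completion of Ref. [8], it shifts the amplitudes in Eqs. (15) and (16) by about $1.4g_R$ and $-0.6g_R$, hence by less than $0.06$. An arbitrary complex shift of modulus $0.14$ is allowed in each amplitude, to cover the phase and completion of $g_R$.

The four constraints then become

$$
|\mathcal A_\gamma|\le1.25,\qquad \mathcal A_\gamma\equiv1+64.6\,V-\beta_\gamma G,\tag{17}
$$

$$
|\mathcal A_g|\le3.40,\qquad \mathcal A_g\equiv1+67.1\,V+\beta_gG,\tag{18}
$$

$$
|\mathrm{Im}(67.1\,V+554\,G)|\le0.16,\tag{19}
$$

$$
0.891\le|1-1.96\,V-4.13\,G|\le1.072,\tag{20}
$$

where $\beta_\gamma=398+26\,\zeta$ and $\beta_g=-180+734\,\zeta$. The allowed region is their intersection. No statistical gain from combining the inputs is claimed.

**The two $b$ decay rates.** The determinant $D=64.6\beta_g+67.1\beta_\gamma$ rises linearly from $1.51\times10^4$ at $\zeta=0$ to $6.42\times10^4$ at $\zeta=1$. It never vanishes, so

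$$
V=\frac{\beta_g(\mathcal A_\gamma-1)+\beta_\gamma(\mathcal A_g-1)}D,\qquad G=\frac{64.6(\mathcal A_g-1)-67.1(\mathcal A_\gamma-1)}D .\tag{21}
$$

By the triangle inequality, each coupling lies in a disc:

$$
\begin{aligned}
\zeta=0:&\quad |V_R+0.014|\le0.105,\qquad |g_L|\le0.020,\\
\zeta=1:&\quad |V_R+0.015|\le0.033,\qquad |g_L|\le0.0048 .
\end{aligned}\tag{22}
$$

These limits hold for any phases and use neither Higgs nor EDM data.

For $\zeta=1$, both $\beta_\gamma$ and $\beta_g$ are positive whenever $\Lambda>130$ GeV. Equation (21) then expresses $V$ as a convex combination of $(\mathcal A_\gamma-1)/64.6$ and $(\mathcal A_g-1)/67.1$. Both lie in the disc $|V+0.015|\le0.051$, and so does $V$. This weaker limit uses only the signs of the dipole loops and is insensitive to the size of their logarithms.

The gluonic rate removes points that the other inputs accept. For example, take $\zeta=1$, $V_R=0.035$ and $g_L=0.0053$. This point has $\mathcal A_\gamma\simeq1$, $\kappa_b=0.91$ and no EDM, but it predicts $\mathcal B(b\to sg)\simeq20\%$.

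**All four constraints.** The imaginary parts of Eqs. (17) and (19) give, for every $\zeta$,

$$
\begin{aligned}
|\mathrm{Im}\,V_R|&\le\frac{554\times1.25+0.16\,\beta_\gamma}{64.6\times554+67.1\,\beta_\gamma}\simeq0.012,\\
|\mathrm{Im}\,g_L|&\le\frac{67.1\times1.25+64.6\times0.16}{64.6\times554+67.1\,\beta_\gamma}\simeq0.0015 .
\end{aligned}\tag{23}
$$

It follows that $|\mathrm{Im}\,\kappa_b|\le0.03$. Equation (21) implies $|\kappa_b-1|<0.33$, which excludes the solution near $\kappa_b=-1$. Equations (20) and (17) therefore require

$$
X\equiv1-\mathrm{Re}\,\kappa_b\in[-0.072,\,0.110],\qquad Y\equiv\mathrm{Re}\,\mathcal A_\gamma-1\in[-2.25,\,0.25].
$$

Solving for the real parts,

$$
\mathrm{Re}\,V_R=\frac{\beta_\gamma X+4.13\,Y}{1.96\,\beta_\gamma+267},\qquad \mathrm{Re}\,g_L=\frac{64.6\,X-1.96\,Y}{1.96\,\beta_\gamma+267}.\tag{24}
$$

Both expressions are monotonic in each of $X$, $Y$ and $\zeta$, so their extremes occur at the endpoints. The results are collected in Table I. Its last block also imposes Eq. (22).

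| Inputs | Allowed region | $g_L$ | $V_R$ |
|---|---|---|---|
| Top quark data, Ref. [2] | Re | [−0.17, 0.18] | [−0.31, 0.38] |
| | Im | [−0.17, 0.18] | [−0.34, 0.36] |
| $b$ decay rates, $\zeta=0$ | Re | [−0.020, 0.020] | [−0.12, 0.09] |
| | Im | [−0.020, 0.020] | [−0.105, 0.105] |
| $b$ decay rates, $\zeta=1$ | Re | [−0.0047, 0.0048] | [−0.048, 0.018] |
| | Im | [−0.0047, 0.0047] | [−0.033, 0.033] |
| **All inputs, any $\zeta\in[0,1]$** | Re | **[−0.005, 0.011]** | **[−0.036, 0.043]** |
| | Im | **[−0.0015, 0.0015]** | **[−0.012, 0.012]** |
| All inputs, $\zeta=1$ | Re | [−0.0047, 0.0048] | [−0.036, 0.018] |
| | Im | [−0.0015, 0.0015] | [−0.012, 0.012] |

*Table I. Simultaneous limits with each input imposed at 95% CL or higher, for $\Lambda=1$ TeV. The first block is quoted for comparison.*

The bold intervals are narrower than those of Ref. [2] by factors of 9 and 29 for the real and imaginary parts of $V_R$. For $g_L$ the factors are 22 and more than 100. The real intervals are about 2.5 and 8 times narrower than those of the CMS fit [6]. They also exclude the values of $V_R$ near $0.1$ that survive the marginalization in Ref. [10]. The global fits of Refs. [10, 11] have not been repeated with common inputs, so no precise improvement factor over them is quoted.

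The matching is done at one loop, and the sensitivity to higher orders can be read from the explicit solutions:

- The $V$ term of Eq. (14) involves a partial cancellation and is the most sensitive to the scale of $m_t$. Reducing both coefficients in that equation by 25% widens the bold real intervals to $[-0.046,0.058]$ for $V_R$ and $[-0.006,0.013]$ for $g_L$.
- Varying the four coefficients of Eqs. (17) and (18) independently by 15% increases the $\zeta=1$ radii to at most $0.042$ and $0.0058$.
- Weakening Eq. (6) by a factor of three, to allow for hadronic uncertainties or other EDM sources, changes Eq. (23) only to $0.014$ and $0.0018$.

## V. Conclusions

The couplings $V_R$ and $g_L$ were limited simultaneously, with free phases, to $|V_R|\lesssim0.045$ and $|g_L|\lesssim0.011$. The result holds for every flavour alignment between the bottom and top quark bases. The radiative and charmless $b$ decay rates alone give a bounded region, because the two couplings cannot cancel in the photon and gluon dipoles at once.

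These limits are indirect. They assume that no further operators cancel the loop effects, which is a stronger hypothesis than direct top quark measurements need. The limits on $g_R$ are not improved. The charmless rate used here dates from 1998, and a new measurement would tighten Eq. (22) directly.
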